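\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exact Logarithmic Factors in CSP Non-redundancy\\ and an Equivalence with Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy $\NRD(R,n)$ of a predicate $R$ is the largest number of $R$-constraints on $n$ variables none of which is implied by the others. It controls how far a constraint satisfaction problem (CSP) can be sparsified. Some predicates are known to have non-redundancy which is not of the form $\Theta(n^a)$, but to our knowledge the order of growth has not been determined for any of them.

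We determine such growth rates up to constant factors. First, for every $q\ge 2$ we give an explicit predicate on four elements with non-redundancy $\Theta(n^2k_q(n))$, where $k_q(n)$ is the largest dimension of a binary linear $q$-query locally decodable code of length $n$. Thus one predicate of arity $6$ has non-redundancy $\Theta(n^2\log n)$, and estimating the non-redundancy of one predicate of arity $8$ is equivalent to finding the optimal rate of binary linear $3$-query codes. Second, every function $n^a(\log n)^{b_1}(\log\log n)^{b_2}\cdots(\log^{(j)}n)^{b_j}$ with rational exponents $b_i\ge0$ and $a\ge\max(2,1+2\sum_i b_i)$ is the order of growth of some finite predicate. In particular, non-redundancy can be superquadratic by less than any prescribed iterated logarithm.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is \emph{non-redundant} if deleting any one constraint creates a new solution. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced the maximum size $\NRD(R,n)$ of such an instance while studying how to learn CSPs from queries. The same function is closely tied to kernelization~\cite{Car22} and streaming~\cite{SV26}. By a theorem of Brakensiek and Guruswami~\cite{BG25}, it also gives the optimal size of a CSP sparsifier up to polylogarithmic factors. Any classification of CSPs along these lines has to face a basic question: which functions of $n$ are non-redundancies?

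For small predicates the answer is an integer power of $n$. This is the case for all binary predicates~\cite{BCK20} and all Boolean predicates of arity three~\cite{CJP20,KPS25}. Fractional exponents first appeared in~\cite{BG25}, and Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW25} went on to realize $\Theta(n^a)$ for every rational $a\ge1$.

Powers of $n$ are not the whole story. In their study of Boolean predicates of arity four, Brakensiek, Guruswami, and Putterman~\cite{BGP26} found a predicate whose non-redundancy lies between $n^3/2^{O(\sqrt{\log n})}$ and $n^3/2^{\Omega(\log^*n)}$. The gap between these bounds is inherited from the Ruzsa--Szemer\'edi problem. So lower-order factors exist, but this example does not tell us what they look like.

Logarithms do appear in upper bounds. Most recently, Brakensiek, Conlon, Guruswami, He, Nie, Sankar, and Yu~\cite{BCG26} bounded the non-redundancy of several predicates by extracting $2$-query locally decodable codes (LDCs) from non-redundant instances, and some of their bounds contain polylogarithmic factors coming from the dimension of such codes. One may ask whether factors of this kind are ever genuine, and whether the connection with LDCs also runs in the opposite direction.

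\subsection{Our Contributions}

We answer both questions affirmatively. Let $k_q(n)$ be the largest dimension of a binary linear $q$-query LDC of length $n$ tolerating a small constant fraction of errors (see Definition~\ref{def:ldc}).

\begin{theorem}\label{thm:ldc}
For every $q\ge2$ there is an explicit predicate $R_q$ of arity $2q+2$ over a domain of size $4$ such that
\[
\NRD(R_q,n)=\Theta\bigl(n^2\,k_q(n)\bigr).
\]
\end{theorem}

Since $k_2(n)=\Theta(\log n)$, we obtain what is, as far as we know, the first non-redundancy function that is determined up to constant factors and is not a power of $n$.

\begin{corollary}
$\NRD(R_2,n)=\Theta(n^2\log n)$.
\end{corollary}

For three queries, the codes of Efremenko~\cite{Efr12} and the bound of Alrabiah, Guruswami, Kothari, and Manohar~\cite{AGKM23} give
\[
n^2\exp\Bigl(\Omega\Bigl(\frac{(\log\log n)^2}{\log\log\log n}\Bigr)\Bigr)\le\NRD(R_3,n)\le n^{7/3}(\log n)^{O(1)}.
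\]
Any improvement on either side improves the corresponding bound for LDCs. In particular, by~\cite{BG25}, $\CSP(R_3)$ has sparsifiers of size $n^{2+o(1)}$ if and only if binary linear $3$-query LDCs require superpolynomial length. A classification of non-redundancy exponents, even on four elements, must therefore settle that problem.

Our second result realizes products of iterated logarithms. We write $\log^{(j)}$ for the $j$-fold iterate of the base-$2$ logarithm.

\begin{theorem}\label{thm:logs}
Let $b_1,\dots,b_j\ge0$ and $a\ge\max\bigl(2,\,1+2(b_1+\dots+b_j)\bigr)$ be rational. There is a predicate $R$ over a finite domain such that
\[
\NRD(R,n)=\Theta\Bigl(n^a\prod_{i=1}^j\bigl(\log^{(i)}n\bigr)^{b_i}\Bigr).
\]
For conditional non-redundancy, the requirement $a\ge2$ can be weakened to $a>1$.
\end{theorem}

For example, $\Theta(n^3\log^{(j)}n)$ and $\Theta\bigl(n^2\sqrt{\log^{(j)}n}\bigr)$ occur for every $j$. Hence no iterated logarithm separates quadratic from superquadratic non-redundancy. Our predicates are not Boolean, and we do not resolve the arity-four predicate left open in~\cite{BGP26}.

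\paragraph*{Techniques.}
Think of an LDC as a hypergraph whose edges are colored by the message bit that they decode. Every vertex lies in many edges, yet a codeword can single out one color. This surplus of edges over vertices is the source of our lower bounds.

The difficulty is that an instance need not resemble a code. It may use a great many colors, each only a few times, and LDC bounds say little about such instances. We deal with this by making colors expensive: each color shares its variable with a tag, and more colors leave room for fewer tags. For Theorem~\ref{thm:ldc}, a constraint contains two edges through a common vertex, which makes the gain and the cost balance exactly. For Theorem~\ref{thm:logs}, we stack codes so that the colors of one are the vertices of the next, and each step takes one more logarithm.

Several ingredients come from earlier work. We bound non-redundancy by the rank of a family of polynomials, as in~\cite{JP19,CJP20}. The tags and the Shearer-type counting in Section~\ref{sec:realize} extend the rational-exponent construction of~\cite{BGJLW25}. Extracting an LDC from a non-redundant instance is an idea of~\cite{BCG26}, building on~\cite{BG25}. The two lemmas of Section~\ref{sec:codes} are variants of standard arguments~\cite{KT00,GKST06}.

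\subsection{Outline}
Section~\ref{sec:prelim} gives the definitions, a linear-algebraic description of non-redundant instances, and the facts about LDCs that we use. Section~\ref{sec:ldc} proves Theorem~\ref{thm:ldc}, and Section~\ref{sec:logs} proves Theorem~\ref{thm:logs}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

A \emph{predicate} is a set $R\subseteq D^r$, where $D$ is finite. An \emph{instance} of $\CSP(R)$ is a pair $(V,E)$ of variables $V$ and constraints $E\subseteq V^r$. An assignment $\psi:V\to D$ is applied to constraints coordinatewise. Throughout, $n$ is sufficiently large, and implied constants may depend on the predicate and on the fixed parameters used to define it.

\begin{definition}
An instance $(V,E)$ is \emph{non-redundant} if each $e\in E$ has a \emph{witness} $\psi_e:V\to D$ with $\psi_e(e)\notin R$ and $\psi_e(e')\in R$ for all $e'\in E\setminus\{e\}$. We let $\NRD(R,n)$ be the largest $|E|$ over non-redundant instances with $|V|=n$.
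\end{definition}

\subsection{Conditional Non-redundancy}

For $R\subseteq Q\subseteq D^r$, the \emph{conditional non-redundancy} $\NRD(R\mid Q,n)$ of~\cite{BG25} is defined in the same way, with the added requirement that $\psi_e(e)\in Q$. Sorting constraints according to whether this requirement holds gives
\begin{equation}\label{eq:triangle}
\NRD(R\mid Q,n)\le\NRD(R,n)\le\NRD(R\mid Q,n)+\NRD(Q,n).
\end{equation}
If we keep a random set of $n$ out of $Cn$ variables, each constraint survives with probability $\Omega_C(1)$. Hence, for every constant $C\ge1$,
\begin{equation}\label{eq:scale}
\NRD(R\mid Q,Cn)=O_C\bigl(\NRD(R\mid Q,n)\bigr).
\end{equation}

\subsection{Quadratic Systems and Tables}

All of our predicates have the following form.

\begin{definition}
A \emph{system} $S$ consists of
\begin{itemize}
\item $r$ \emph{slots}, each holding finitely many formal variables over $\F_2$, called \emph{bits};
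\item finitely many \emph{laws}, which are polynomial equations of degree at most $2$ in the bits;
\item a polynomial $\Phi$ in the bits, of any degree, called the \emph{alarm}.
\end{itemize}
Let $D=\F_2^t$, where $t$ is the largest number of bits in a slot. A tuple in $D^r$ gives a value to every bit, with spare coordinates ignored. Let $Q_S$ be the set of tuples obeying the laws, and let $R_S$ be the set of tuples in $Q_S$ with $\Phi=0$.
\end{definition}

When we say that a slot holds a \emph{copy} of a bit, we mean that it holds a new bit and that a law equates the two.

\begin{definition}
A \emph{table} for $S$ has a finite set $E$ of \emph{rows} and a finite set $\Omega$ of \emph{columns}. It assigns a vector $z(e)\in\F_2^\Omega$ to each bit $z$ and row $e$, so that the laws hold in every row under coordinatewise arithmetic. The table is \emph{independent} if the vectors $\Phi(e)$, $e\in E$, are linearly independent. It is \emph{diagonal} if $\Omega=E$ and each $\Phi(e)$ is the indicator vector of $e$.

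The \emph{content} of a slot in row $e$ is the tuple of vectors assigned to its bits. Contents of different slots are regarded as different objects. The \emph{width} of the table is the largest number of distinct contents of a slot. For a set $G$ of slots, $N_G$ is the total number of distinct contents of the slots in $G$.
\end{definition}

\begin{proposition}\label{prop:tables}
Let $S$ be a system with $r$ slots.
\begin{enumerate}
\item[(a)] Some independent table of width at most $n$ has $\NRD(R_S\mid Q_S,n)$ rows.
\item[(b)] If a diagonal table of width at most $n$ has $N$ rows, then $\NRD(R_S\mid Q_S,n)=\Omega(N)$.
\item[(c)] $\NRD(R_S\mid Q_S,n)\le\NRD(R_S,n)\le\NRD(R_S\mid Q_S,n)+O(n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take a largest conditionally non-redundant instance, and use its constraints as both rows and columns. The entry of $z(e)$ in column $e^*$ is the value of $z$ in the tuple $\psi_{e^*}(e)$. This table is diagonal, and the content of a slot is determined by the variable occupying it.

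For (b), use the contents as variables and the rows as constraints. Reading every content at column $e$ gives a witness for row $e$. There are at most $rn$ variables, so \eqref{eq:scale} applies.

For (c), it suffices by \eqref{eq:triangle} to show that $\NRD(Q_S,n)=O(n^2)$. In a non-redundant instance of $\CSP(Q_S)$, choose for each constraint $e$ a law $p_e=0$ that its witness violates at $e$. View $p_e$ as a polynomial of degree at most $2$ in the $tn$ coordinates of an assignment. It is nonzero at $\psi_e$ and zero at every other witness. So the $p_e$ are linearly independent, and there are $O(n^2)$ of them.
\end{proof}

\subsection{Locally Decodable Codes}\label{sec:codes}

We use the usual combinatorial normal form for linear LDCs~\cite{KT00,GKST06}. Fix $q\ge2$ and any constant $0<\gamma\le\exp(-q)/(6q)$. A \emph{matching} is a family of pairwise disjoint $q$-sets, and $\unit_i$ denotes a standard basis vector.

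\begin{definition}\label{def:ldc}
A \emph{linear $q$-query LDC} of length $n$ and dimension $k$ consists of vectors $X_1,\dots,X_n\in\F_2^k$ and matchings $M_1,\dots,M_k$ on $[n]$, each of size at least $\gamma n$, such that $\sum_{v\in A}X_v=\unit_i$ for every $A\in M_i$. We let $k_q(n)$ be the largest possible $k$.
\end{definition}

Clearly $1\le k_q(n)\le n$. The predicate $R_q$ will not depend on $\gamma$, so Theorem~\ref{thm:ldc} also shows that the choice of $\gamma$ changes $k_q(n)$ by only a constant factor. The codes that we extract from tables are less regular than LDCs.

\begin{definition}
Let $P$ be a set of \emph{points}, each point $v$ carrying a vector $X_v$ over $\F_2$. A \emph{decoding family} on $P$ consists of linearly independent vectors $Y_1,\dots,Y_k$ and matchings $M_1,\dots,M_k$ on $P$ with $\sum_{v\in A}X_v=Y_i$ for every $A\in M_i$. Its \emph{size} is $\sum_i|M_i|$.
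\end{definition}

\begin{lemma}\label{lem:smooth}
A decoding family on at most $n/2$ points has size at most $\exp(q)\,n\,k_q(n)$.
\end{lemma}

\begin{proof}
Let $T$ be the size. We may assume that $T\ge n$. Put $\Delta=\lceil 2qT/n\rceil\le3qT/n$. Split each point of degree $d$ into $\lceil d/\Delta\rceil$ points with the same vector, and share out its $q$-sets so that all degrees are at most $\Delta$. There are now at most $n/2+qT/\Delta\le n$ points. Add unused points to reach exactly $n$.

Put each matching into one of $\Delta$ classes, uniformly and independently. Call a $q$-set \emph{isolated} if it meets no other $q$-set of its class. A $q$-set meets at most $q(\Delta-1)$ others, all from other matchings. So it is isolated with probability at least $(1-1/\Delta)^{q(\Delta-1)}\ge\exp(-q)$. Fix an outcome with at least $\exp(-q)T$ isolated sets.

Call a class \emph{rich} if it has at least $\gamma n$ isolated sets. The other classes contain at most $\Delta\gamma n\le\exp(-q)T/2$ isolated sets in total. The isolated sets of one class form a matching, so there are at most $n/2$ of them. Hence at least $\exp(-q)T/n$ classes are rich.

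Since the $Y_i$ are independent, some linear map sends $Y_i$ to $\unit_c$ when $M_i$ is in the $c$-th rich class, and to $0$ when its class is not rich. Applying this map to the vectors $X_v$ gives an LDC of length $n$ and dimension at least $\exp(-q)T/n$.
\end{proof}

For two queries we need a bound that depends only on the number of distinct vectors on one side. Write $\lg M=1+\log M$.

\begin{lemma}\label{lem:cube}
Let $q=2$. Consider a decoding family on $P=P_1\sqcup P_2$ in which every pair has one point in each part. If the points of $P_1$ carry at most $M$ distinct vectors, then the family has size at most $|P|\lg M$.
\end{lemma}

\begin{proof}
A nonempty subgraph of a hypercube with minimum degree at least $d\ge1$ has at least $2^{d-1}$ vertices of each parity. For $d=1$, consider the ends of an edge. For larger $d$, split the subgraph along the direction of one of its edges. Both halves are nonempty and have minimum degree at least $d-1$, so induction applies.

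The pairs of the family form a graph with, say, $T>0$ edges. Repeatedly deleting points of degree less than $T/|P|$ removes fewer than $T$ edges. So there is a connected subgraph with minimum degree at least $d=\lceil T/|P|\rceil$. Choose a linear map $\pi$ to $\F_2^k$ with $\pi(Y_i)=\unit_i$, and send each point $v$ of this subgraph to $\pi(X_v)$. The edges at a point belong to different matchings, so the image is a subgraph of the hypercube with minimum degree at least $d$. By connectivity, $P_1$ lands in one parity class and $P_2$ in the other. Thus $M\ge2^{d-1}$.
\end{proof}

Applying the lemma to two copies of $[n]$ gives $k_2(n)=O(\log n)$. The Hadamard code gives $k_2(n)\ge\lfloor\log n\rfloor$.

\section{A Predicate Capturing Locally Decodable Codes}\label{sec:ldc}

The \emph{pair system} has two \emph{color slots} $c_1,c_2$, where $c_i$ holds a bit $y_i$. It also has $2q$ \emph{point slots} $u_{i,h}$ for $i\in\{1,2\}$ and $h\in[q]$, where $u_{i,h}$ holds two bits $x_{i,h}$ and $s_{i,h}$. Its laws are
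\begin{equation}\label{eq:pair}
\sum_{h=1}^qx_{i,h}=y_i,\qquad y_is_{i,h}=y_is_{i,1},\qquad s_{1,1}=s_{2,1}
\end{equation}
for all $i$ and $h$, and its alarm is $\Phi=y_1y_2s_{1,1}$. The laws imply that
\begin{equation}\label{eq:anyslot}
\Phi=y_1y_2s_{i,h}\quad\text{for every point slot }u_{i,h}.
\end{equation}

The \emph{tagged pair system} $S_q$ adds a bit $w_i$ to each slot $c_i$, adds the law $w_1=w_2$, and has alarm $w_1\Phi$. We let $R_q=R_{S_q}$. Every slot holds two bits, so $R_q$ has arity $2q+2$ and domain $\F_2^2$.

\subsection{Upper Bounding the Non-redundancy}

\begin{lemma}\label{lem:pair}
Consider an independent table for the pair system with $N\ge1$ rows, and let $K=N_{\{c_1,c_2\}}$. For some $i\in\{1,2\}$ there is a decoding family of size at least $N/(qK)$ with the following properties. Its points are the contents of $u_{i,1},\dots,u_{i,q}$, each carrying its $x$-vector, and each of its $q$-sets has one point from each of these slots.
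\end{lemma}

\begin{proof}
Call the contents of color slots \emph{colors}, and the contents of point slots \emph{points}. As long as some color occurs in at least one but fewer than $N/K$ rows, delete those rows. This deletes fewer than $N$ rows in total. We are left with a nonempty table in which every color occurs in at least $N/K$ rows.

Let $\tau$ be the largest number of remaining rows that share one color and one point. The maximum is over both color slots and all $2q$ point slots. By symmetry, assume that it is attained by a color in slot $c_2$. By \eqref{eq:anyslot}, in these $\tau$ rows $\Phi(e)$ is the product of $y_1(e)$ and one fixed vector. Multiplication by a fixed vector is linear, so their vectors $y_1(e)$ are linearly independent. This gives $\tau$ independent colors in slot $c_1$.

Fix one of these colors. It occurs in at least $N/K$ rows. In each of them, the points in $u_{1,1},\dots,u_{1,q}$ form a $q$-set whose $x$-vectors sum to the color. By the definition of $\tau$, each point occurs in at most $\tau$ of these rows. So a greedy choice gives at least $N/(Kq\tau)$ pairwise disjoint $q$-sets. Summing over the $\tau$ colors proves the lemma.
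\end{proof}

\begin{lemma}\label{lem:ldcUB}
$\NRD(R_q\mid Q_{S_q},n)=O(n^2k_q(n))$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} and Proposition~\ref{prop:tables}(a), it suffices to bound the number of rows in an independent table for $S_q$ of width at most $n/(2q)$. Partition the rows into sets $E_w$ according to the vector $w=w_1(e)=w_2(e)$. Let $K_w$ be the number of contents of color slots that occur in $E_w$. Each such content includes $w$, so $\sum_wK_w\le n/q$.

The vectors $w\Phi(e)$, $e\in E_w$, are independent, and hence so are the vectors $\Phi(e)$. Thus $E_w$ is an independent table for the pair system. Lemma~\ref{lem:pair} gives a decoding family of size at least $|E_w|/(qK_w)$ on at most $n/2$ points. By Lemma~\ref{lem:smooth},
\[
|E_w|\le qK_w\cdot\exp(q)\,n\,k_q(n).
\]
Summing over $w$ shows that there are at most $\exp(q)\,n^2k_q(n)$ rows.
\end{proof}

\subsection{Lower Bounding the Non-redundancy}

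\begin{lemma}\label{lem:ldcLB}
$\NRD(R_q\mid Q_{S_q},n)=\Omega(n^2k_q(n))$.
\end{lemma}

\begin{proof}
Take an LDC of length $n$ and dimension $k=k_q(n)$. List the points of each $q$-set $A$ in a fixed order $A(1),\dots,A(q)$. The rows and columns of our table are the tuples
\[
e=(d,\kappa_1,A_1,\kappa_2,A_2),\qquad d\in[\lfloor n/k\rfloor],\quad\kappa_i\in[k],\quad A_i\in M_{\kappa_i},\quad A_1(1)=A_2(1).
\]
There are at least $\gamma nk$ pairs $(\kappa,A)$ and at most $n$ possible first points. By Cauchy--Schwarz, the number of rows is at least $\lfloor n/k\rfloor(\gamma nk)^2/n\ge\gamma^2n^2k/2$.

In row $e$ and column $e^*=(d^*,\kappa_1^*,A_1^*,\kappa_2^*,A_2^*)$, set
\[
w_i=\one[d=d^*],\qquad y_i=\one[\kappa_i=\kappa_i^*],\qquad s_{i,h}=\one[A_i(h)=A_i^*(h)],
\]
and let $x_{i,h}$ be coordinate $\kappa_i^*$ of $X_{A_i(h)}$. The first law in \eqref{eq:pair} holds because the vectors of $A_i$ sum to $\unit_{\kappa_i}$. If $y_i=1$, then $A_i$ and $A_i^*$ lie in one matching, so they are equal or disjoint. This gives the second law. The third holds because $A_1(1)=A_2(1)$ and $A_1^*(1)=A_2^*(1)$.

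The alarm equals $1$ exactly when $e=e^*$, so the table is diagonal. The content of $c_i$ depends only on $(d,\kappa_i)$, and the content of $u_{i,h}$ depends only on $A_i(h)$. So the width is at most $n$, and Proposition~\ref{prop:tables}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldc}]
Combine Lemmas~\ref{lem:ldcUB} and~\ref{lem:ldcLB} with Proposition~\ref{prop:tables}(c).
\end{proof}

\section{Predicates with Iterated Logarithms}\label{sec:logs}

We first show how to turn a sharp inequality for tables into a predicate with a prescribed growth rate. We then prove a sharp inequality involving $\log^{(j)}n$.

\subsection{From Sharp Inequalities to Predicates}\label{sec:realize}

\begin{definition}\label{def:type}
Let $L(n)\ge1$. A system has \emph{type} $(W,L)$ if there are nonempty sets of slots $G_1,\dots,G_m$ and positive rationals $\omega_1,\dots,\omega_m$ with sum at most $W$ such that the following hold.
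\begin{enumerate}
\item[(U)] Every independent table of width at most $n$ has $O\bigl(L(n)\prod_iN_{G_i}^{\omega_i}\bigr)$ rows.
\item[(L)] For every $\varepsilon>0$ and all sufficiently large $n$, there is a diagonal table whose number of rows $N$ satisfies $1\le N\le n^\varepsilon$ and $N=\Omega_\varepsilon\bigl(L(n)\prod_iN_{G_i}^{\omega_i}\bigr)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item[(a)] Given systems of types $(W_1,L_1)$ and $(W_2,L_2)$, there is one of type $(W_1+W_2,L_1L_2)$.
\item[(b)] Given a system of type $(W,L)$ and a rational $0<\theta<1$, there is one of type $(1-\theta+\theta W,L^\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the disjoint union of the two systems, with alarm $\Phi_1\Phi_2$. In an independent table, choose a set of rows $E_i$ whose vectors $\Phi_i(e)$ form a basis for the span of all the $\Phi_i(e)$. Every alarm vector lies in the span of the $|E_1||E_2|$ products of basis vectors, so there are at most $|E_1||E_2|$ rows. Since $E_i$ is an independent table for the $i$-th system, (U) follows.

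For (L), take diagonal tables with at most $n^{\varepsilon/2}$ rows each. Use pairs of rows as rows and pairs of columns as columns, and let the bits of each system depend only on its own component. The result is diagonal, and no slot changes its number of contents.

For (b), add a slot $T$ that holds a copy of every bit. Its content determines the alarm vector, so an independent table has exactly $N=N_{\{T\}}$ rows. Write $N=N_{\{T\}}^{1-\theta}N^\theta$, and apply (U) or (L) to the second factor.
\end{proof}

We use Finner's generalization of H\"older's inequality~\cite{Fin92}. Let $d$ range over a finite product set. For $k\in[p]$, let $d_k$ be the restriction of $d$ to some set of coordinates, and let $f_k$ be a nonnegative function of $d_k$. If each coordinate belongs to exactly $h$ of these sets, then
\begin{equation}\label{eq:finner}
\sum_d\prod_{k=1}^pf_k(d_k)^{1/h}\le\prod_{k=1}^p\Bigl(\sum_{d_k}f_k(d_k)\Bigr)^{1/h}.
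\end{equation}

\begin{lemma}\label{lem:realize}
Suppose that $S$ has type $(W,L)$, and let $a>1$ be rational with $a\ge W$. There is a system $S'$ with $\NRD(R_{S'}\mid Q_{S'},n)=\Theta(n^aL(n))$.
\end{lemma}

\begin{proof}
Choose a positive integer $h$ such that $p=ha$ and all the $h\omega_i$ are integers. Add to $S$ a slot $*$ with no bits, so that $N_{\{*\}}=1$ in every nonempty table. Make a list $H_1,\dots,H_p$ of sets of slots by writing down each $G_i$ exactly $h\omega_i$ times and filling the remaining places with $\{*\}$. Then
\[
\prod_iN_{G_i}^{\omega_i}=\prod_{k=1}^pN_{H_k}^{1/h}.
\]

Introduce a \emph{tag} $t_J$ for each $h$-subset $J\subseteq[p]$. The system $S'$ keeps the slots and laws of $S$. For each $k\in[p]$ and $u\in H_k$, it has a new slot $(k,u)$. This slot holds copies of the bits of $u$ and of the tags $t_J$ with $k\in J$, and laws equate all copies of the same tag. The new alarm is $\Phi\prod_Jt_J$.

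\medskip\noindent\emph{Upper bound.}
Take an independent table for $S'$ of width at most $n$. Partition its rows into sets $E_d$ according to the tuple of vectors $d=(t_J(e))_J$. Let $d_k$ be the restriction of $d$ to the sets $J$ containing $k$. Let $f_k(d_k)$ be the number of contents of the slots $(k,u)$, $u\in H_k$, whose tags are $d_k$. Thus $\sum_{d_k}f_k(d_k)=O(n)$.

The product of the tags is a fixed vector on $E_d$, so $E_d$ is an independent table for $S$. In this table $N_{H_k}\le f_k(d_k)$. By (U),
\[
|E_d|=O\Bigl(L(n)\prod_{k=1}^pf_k(d_k)^{1/h}\Bigr).
\]
Each $J$ contains exactly $h$ indices $k$. Summing over $d$ with \eqref{eq:finner} shows that there are $O(n^{p/h}L(n))$ rows. Now apply Proposition~\ref{prop:tables}(a).

\medskip\noindent\emph{Lower bound.}
Take a diagonal table for $S$ from (L), with row set $E$ and a small constant $\varepsilon$. We look for real numbers $D_J\ge1$ with
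\begin{equation}\label{eq:sizes}
\sum_{J\ni k}\log D_J=\log n-\log N_{H_k}\qquad\text{for all }k\in[p].
\end{equation}
Without the terms $\log N_{H_k}$, one solution is $\log D_J=\log n/\binom{p-1}{h-1}$. Since $0<h<p$, the indicator vectors of the $h$-subsets span $\R^p$, so the coefficient matrix has a right inverse. Also $\log N_{H_k}\le\varepsilon\log n+O(1)$. Hence \eqref{eq:sizes} has a solution within $O(\varepsilon\log n+1)$ of the one above, where the implied constant does not depend on $\varepsilon$. For small enough $\varepsilon$, this solution has $D_J\ge1$.

Use $E\times\prod_J[\lfloor D_J\rfloor]$ as the set of rows and columns. In row $(e,(i_J)_J)$ and column $(e^*,(i_J^*)_J)$, give each bit of $S$ its value in row $e$ and column $e^*$, and set $t_J=\one[i_J=i_J^*]$. This table is diagonal. The old slots have at most $n^\varepsilon$ contents, and $(k,u)$ has at most $N_{H_k}\prod_{J\ni k}D_J=n$ contents.

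Summing \eqref{eq:sizes} over $k$ gives $\prod_JD_J=n^a/\prod_kN_{H_k}^{1/h}$. Rounding loses a constant factor, so by (L) the table has $\Omega(n^aL(n))$ rows. Now apply Proposition~\ref{prop:tables}(b).
\end{proof}

\subsection{The Tower System}

Fix $j\ge1$. The \emph{tower system} $T_j$ starts from the untagged pair system with $q=2$, and has the same alarm $\Phi$. We add a slot holding one bit $g$, with the law $g=y_1y_2$, so that $\Phi=gs_{1,1}$. Next, for each \emph{level} $\ell\in[j-1]$ we add three slots:
\[
o_\ell\text{ with a bit }z_\ell,\qquad v_\ell\text{ with bits }\xi_\ell,\sigma_\ell,\qquad v'_\ell\text{ with bits }\xi'_\ell,\sigma'_\ell.
\]
They obey the laws
\begin{equation}\label{eq:level}
\xi_\ell+\xi'_\ell=z_\ell,\qquad z_\ell\sigma_\ell=z_\ell\sigma'_\ell=gs_{1,1}.
\end{equation}
Thus each level describes an edge $v_\ell v'_\ell$ with color $o_\ell$. Finally, we link the levels together. For $\ell\le j-2$, the slot $o_\ell$ also holds a copy of $\xi_{\ell+1}$. If $j\ge2$, the slot $o_{j-1}$ also holds copies of $x_{1,1}$ and $x_{2,1}$.

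Given a table, for $\ell\in[j-1]$ put $n_\ell=N_{\{o_\ell\}}$ and $m_\ell=N_{\{v_\ell,v'_\ell\}}$. Let $n_j$ and $m_j$ be the total numbers of contents of the color slots and of the point slots of the pair system, respectively.

\subsubsection{Upper Bounding Independent Tables}

\begin{lemma}\label{lem:towerUB}
Consider an independent table for $T_j$ of width at most $n$ with $N\ge1$ rows. For $\ell\in[j-1]$ let $\rho_\ell=N/(m_\ell n_\ell)$, and let $\rho=\prod_{\ell=1}^{j-1}\rho_\ell$. Then each $\rho_\ell$ is at most $1$, and
\[
N=O\Bigl(m_jn_j\bigl(\log^{(j)}n+\log(1/\rho)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $n_0=n$. By the width bound and the links between levels, $\xi_\ell(e)$ takes at most $n_{\ell-1}$ values, and each $x_{i,1}(e)$ takes at most $n_{j-1}$ values.

Fix $\ell\in[j-1]$. Call the contents of $o_\ell$ colors, and the contents of $v_\ell$ and $v'_\ell$ points. By \eqref{eq:level}, a color together with either point determines $\Phi(e)$, and therefore determines the row. So the rows of one color form a matching on the points. In particular $N\le m_\ell n_\ell$.

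Call a color \emph{popular} if it occurs in at least $N/(2n_\ell)$ rows. At least $N/2$ rows have a popular color, so at least $N/(2m_\ell)$ of these rows share a content of $v_\ell$. In them, $\Phi(e)$ is $z_\ell(e)$ times a fixed vector, so their vectors $z_\ell(e)$ are linearly independent. The matchings of their colors form a decoding family of size at least $N^2/(4m_\ell n_\ell)$, in which the points carry the vectors $\xi_\ell$ and $\xi'_\ell$. By Lemma~\ref{lem:cube}, this size is at most $m_\ell\lg n_{\ell-1}$. Rearranging,
\[
n_\ell\le4\rho_\ell^{-2}\lg n_{\ell-1},\qquad\text{and hence}\qquad\lg n_\ell\le3+2\log(1/\rho)+\log\lg n_{\ell-1}.
\]
We have $\log(A+B)\le\log A+2B$ for $A\ge1$ and $B\ge0$. Starting from $\lg n_0=1+\log n$, induction gives
\[
\lg n_\ell\le\log^{(\ell+1)}n+O\bigl(1+\log(1/\rho)\bigr)\qquad(0\le\ell\le j-1).
\]

Our table restricts to an independent table for the pair system. Lemmas~\ref{lem:pair} and~\ref{lem:cube} therefore give $N/(2n_j)\le m_j\lg n_{j-1}$, which completes the proof.
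\end{proof}

\subsubsection{Constructing Diagonal Tables}

\begin{lemma}\label{lem:towerLB}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a diagonal table for $T_j$ with $1\le N\le n^\varepsilon$ rows such that $m_\ell n_\ell\le2N$ for $\ell\in[j-1]$, and $m_jn_j=O_\varepsilon(N/\log^{(j)}n)$.
\end{lemma}

\begin{proof}
Let $K=\lfloor\eta\log^{(j)}n\rfloor$, where $\eta=\min(\varepsilon,1)/2$. Define sets $Z_j=[K]$ and $Z_{\ell-1}=\F_2^{Z_\ell}$ for $\ell=j,\dots,1$. Thus the elements of $Z_\ell$ are the directions of the hypercube $Z_{\ell-1}$. The rows and columns are the tuples
\[
e=(a_0,\dots,a_{j-1},\kappa_1,\kappa_2)\in Z_0\times\dots\times Z_{j-1}\times Z_j\times Z_j.
\]
If $j=1$, then $N=2^KK^2\le n^\varepsilon$. If $j\ge2$, then downward induction gives $|Z_\ell|=o(\log^{(\ell)}n)$ for $\ell\in[j-1]$. So $|Z_0|=n^{o(1)}$, and again $N\le n^\varepsilon$.

Each row gives the following slots an \emph{address}.
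\begin{itemize}
\item The address of $o_\ell$ is $a_\ell$. The address of $v_\ell$ is $e$ with the entry $a_\ell$ deleted. The address of $v'_\ell$ is that of $v_\ell$ with $a_{\ell-1}$ replaced by $a_{\ell-1}+\unit_{a_\ell}$.
\item The address of $c_i$ is $\kappa_i$. The address of $u_{i,1}$ is $(a_0,\dots,a_{j-1})$. The address of $u_{i,2}$ is that of $u_{i,1}$ with $a_{j-1}$ replaced by $a_{j-1}+\unit_{\kappa_i}$.
\end{itemize}

Consider row $e$ and column $e^*=(a_0^*,\dots,a_{j-1}^*,\kappa_1^*,\kappa_2^*)$. Each of the bits $z_\ell,\sigma_\ell,\sigma'_\ell,y_i,s_{i,h}$ is $1$ exactly when its slot has the same address in $e$ and in $e^*$. Each of $\xi_\ell,\xi'_\ell$ is coordinate $a_\ell^*$ of the $Z_{\ell-1}$-entry of its slot's address in $e$. The bit $x_{i,h}$ is coordinate $\kappa_i^*$ of the $Z_{j-1}$-entry of its slot's address in $e$. The bit $g$ and the copies are defined by their laws.

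Two vertices of a hypercube that are adjacent in direction $a_\ell$ differ in coordinate $a_\ell^*$ exactly when $a_\ell=a_\ell^*$. This gives $\xi_\ell+\xi'_\ell=z_\ell$, and in the same way $x_{i,1}+x_{i,2}=y_i$. Given $\kappa_i$, the addresses of $u_{i,1}$ and $u_{i,2}$ determine each other, so $y_is_{i,2}=y_is_{i,1}$. Clearly $s_{1,1}=s_{2,1}$ and $\Phi=\one[e=e^*]$. Given $a_\ell$, the address of either $v_\ell$ or $v'_\ell$ determines $e$, so $z_\ell\sigma_\ell=z_\ell\sigma'_\ell=\one[e=e^*]$. Hence all the laws hold and the table is diagonal.

The content of each addressed slot depends only on its address. This includes the copies held by $o_\ell$, which depend on the row only through $a_\ell$. So $n_\ell\le|Z_\ell|$ and $m_\ell\le2N/|Z_\ell|$ for $\ell\in[j-1]$. Similarly $n_j\le2K$ and $m_j\le4N/K^2$, which gives $m_jn_j\le8N/K$.
\end{proof}

\subsection{Completing the Proof}

\begin{lemma}\label{lem:towertype}
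For every $j\ge1$ and every rational $0<\beta<1$, there is a system of type $\bigl(2,(\log^{(j)}n)^\beta\bigr)$.
\end{lemma}

\begin{proof}
For $j=1$, Lemmas~\ref{lem:towerUB} and~\ref{lem:towerLB} say that $T_1$ has type $(2,\log n)$. Apply Lemma~\ref{lem:closure}(b) with $\theta=\beta$.

For $j\ge2$, let $\omega=(1-\beta)/(j-1)$. We use $T_j$ with the product
\[
\Pi=(m_jn_j)^\beta\prod_{\ell=1}^{j-1}(m_\ell n_\ell)^\omega,
\]
whose exponents sum to $2$. In an independent table we have $N^{1-\beta}=\rho^\omega\prod_{\ell=1}^{j-1}(m_\ell n_\ell)^\omega$. Multiplying this by the $\beta$-th power of the bound in Lemma~\ref{lem:towerUB} gives
\[
N=O\Bigl(\Pi\,\rho^\omega\bigl(\log^{(j)}n+\log(1/\rho)\bigr)^\beta\Bigr)=O\bigl(\Pi\,(\log^{(j)}n)^\beta\bigr),
\]
because $\rho^\omega(1+\log(1/\rho))^\beta$ is bounded on $(0,1]$. This is (U). The table of Lemma~\ref{lem:towerLB} has $\Pi=O_\varepsilon\bigl(N/(\log^{(j)}n)^\beta\bigr)$, which is (L).
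\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logs}]
Let $B=\sum_ib_i$ and $L(n)=\prod_i(\log^{(i)}n)^{b_i}$. We first find a system of type $(1+2B,L)$. If $B=0$, take one slot with one bit, no laws, and that bit as the alarm. Its independent tables have exactly as many rows as contents, so it has type $(1,1)$.

Suppose that $B>0$. Choose an integer $h\ge2$ such that every $hb_i$ is an integer. Choose a rational $\beta\in(1/2,1)$ with $2B(1/\beta-1)\le1/h$. For each $i$, take $hb_i$ copies of the system that Lemma~\ref{lem:towertype} provides for $(\log^{(i)}n)^\beta$. By Lemma~\ref{lem:closure}(a), they combine into a system of type $(2hB,L^{h\beta})$. Now apply Lemma~\ref{lem:closure}(b) with $\theta=1/(h\beta)<1$. The result has type $(W,L)$, where
\[
W=1-\theta+2B/\beta\le1-1/h+2B/\beta\le1+2B.
\]

For every rational $a>1$ with $a\ge1+2B$, Lemma~\ref{lem:realize} now gives a system $S'$ with
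\[
\NRD(R_{S'}\mid Q_{S'},n)=\Theta(n^aL(n)).
\]
If also $a\ge2$, then Proposition~\ref{prop:tables}(c) gives $\NRD(R_{S'},n)=\Theta(n^aL(n))$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that logarithms and iterated logarithms occur in the exact asymptotics of non-redundancy, and that the optimal dimension of a binary linear LDC is a non-redundancy function divided by $n^2$. Several questions remain.

Is there a predicate with non-redundancy $\Theta(n\log n)$, or $\Theta(n\log\log n)$? Our tags cost a positive power of $n$, so the method does not reach exponent $1$. Can the rates in Theorem~\ref{thm:logs} be realized over the Boolean domain? Our upper bounds rely on several bits sharing one variable. Can the exponents $b_i$ be negative? A predicate with non-redundancy $\Theta(n^a/\log n)$ would be a tight counterpart of the example in~\cite{BGP26}. Finally, can a factor such as $\log^*n$, which is smaller than every iterated logarithm, occur?

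\end{document}
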